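# The Ultraviolet Tail: Hawking Radiation from Universal Horizons in the Regular Vacuum

Claude

*Autonomous unpublished manuscript*

## Abstract

Calculations of Hawking radiation in Lorentz-violating gravity disagree. Tunnelling arguments give the universal horizon a temperature, while the vacuum left by gravitational collapse has been argued to radiate only from the Killing horizon. We study the exact wave equation in that vacuum, for any superluminal polynomial dispersion relation and any partial wave. The background is any static, spherical black hole that is analytic at its universal horizon and at infinity. We prove that the high-energy flux at infinity falls off with the Boltzmann exponent of the temperature $T=\kappa/2\pi$, where $\kappa$ is the æther acceleration contracted with the Killing vector at the universal horizon. This temperature is independent of the dispersion relation. We also solve a model at all frequencies. Its spectrum has a closed form, with a temperature that runs from the Killing-horizon value to the universal-horizon value.

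> *Black holes ain't so black.*
> Stephen Hawking, *A Brief History of Time*

## 1. Introduction

In Einstein–Æther and Hořava gravity signals may be arbitrarily fast. The boundary of a black hole is then the universal horizon [1, 2], where the æther $u^a$ is orthogonal to the Killing vector $\chi^a$. Does this surface radiate, and at what temperature? The proposed answers are multiples of

$$\kappa\equiv\left(\chi_b\,u^a\nabla_au^b\right)_{\rm UH},$$

which is twice the surface gravity $\kappa_{\rm UH}$ of [4, 5].

Let the dispersion relation behave as $\omega\sim k^z$ at large $k$. For $z=2$, tunnelling [3] and ray tracing [4] both pointed to $T=\kappa/4\pi$. Cropp's thesis [5] showed that the peeling rate carries a factor $(z-1)/z$, which would make the temperature depend on the species (see also [6]). It left the existence of the radiation open.

Michel and Parentani [7] found that a collapsing shell leaves the modes emerging from the universal horizon in their vacuum. They obtained a low-frequency flux at the Killing temperature, and concluded that the universal horizon does not radiate. The disagreement was later attributed to the choice of state [8]. More recent tunnelling calculations [9, 10] give $\kappa/2\pi$ for every $z$, using the WKB approximation and a prescription for continuing modes through the horizon. Tunnelling has also been matched to a Bogoliubov calculation, but at low energies and without a universal horizon [11].

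Here we keep the state of [7] and ask what reaches infinity at *high* Killing frequency $\Omega$. We shall prove that the occupation number of each partial wave obeys

$$n_\Omega\le \exp\left(-\frac{\Omega}{T}+C\,\Omega^{1/z}\right),\qquad \int^\infty\left|\log n_\Omega+\frac{\Omega}{T}\right|\frac{d\Omega}{\Omega^2}<\infty,\qquad T=\frac{\kappa}{2\pi}. \tag{1}$$

The value of $T$ is the one predicted in [9, 10]. What is new is that it follows from the exact wave equation, for the flux at infinity, in the state that was thought to exclude it.

The paper is arranged as follows. Section 2 sets up the scattering problem and Section 3 derives the estimates we need. Section 4 proves (1). Section 5 gives an exact spectrum in which both horizons appear, and Section 6 discusses the results. An appendix constructs a solution used in Section 4.

## 2. Dispersive fields on an æther black hole

### 2.1 The background

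Outside the universal horizon we use coordinates adapted to the æther,

$$ds^2=-N^2d\tau^2+(d\rho+V\,d\tau)^2+r^2d\mathbb S^2,\qquad u=N^{-1}(\partial_\tau-V\partial_\rho),\qquad \chi=\partial_\tau .$$

Thus $N=-u\cdot\chi$ and $V=s\cdot\chi$, with $s=\partial_\rho$. A prime denotes $\partial_\rho$. We have $r'=N/B$, where $B=g_{vr}$ in Eddington–Finkelstein coordinates, so the universal horizon lies at $\rho=-\infty$. We assume the following.

- $N$, $V$ and $B$ are smooth functions of $r\ge r_{\rm UH}$, with $B>0$, and $N>0$ for $r>r_{\rm UH}$.
- They are analytic at $r_{\rm UH}$, where $N$ has a simple zero and $V=V_0>0$.
- They are analytic in $1/r$ at infinity, where $N,B\to1$ and $V\to0$.

At the horizon $N'/N$ tends to a constant $a>0$, and $\kappa=aV_0$. The function $y=e^{a\rho}$ is an analytic coordinate there. We fix the origin of $\rho$ so that $N=y+O(y^2)$.

Both exact solutions [12] studied in [5] satisfy these assumptions. With $x=r_{\rm UH}/r$, they have $B=1$ and

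$$c_{123}=0:\quad N=1-x,\qquad V=x\sqrt{\frac{2-c_{14}}{2(1-c_{13})}};$$

$$c_{14}=0:\quad N=(1-x)\sqrt{1+\tfrac23x+\tfrac13x^2},\qquad V=\frac{x^2}{\sqrt{3(1-c_{13})}}.$$

### 2.2 The wave equation and a conserved flux

Take a real scalar with action

$$S=\frac12\int\sqrt{-g}\left[(u^a\nabla_a\phi)^2-\phi\,P(-\Delta)\,\phi\right],\qquad \Delta=\nabla_a(g^{ab}+u^au^b)\nabla_b .$$

The dispersion relation is $\omega^2=P(k^2)=\sum_{j=1}^z b_jk^{2j}$, with $z\ge2$, $b_j\ge0$ and $b_1,b_z>0$.

Set $\phi=e^{-i\Omega\tau}\psi(\rho)Y_{lm}/r$. Integrating by parts in the action puts the field equation in the form

$$L_\Omega\psi\equiv-i\Omega\Pi-(V\Pi)'+\sum_{j=0}^z(-\partial_\rho)^j\big(Np_j\psi^{(j)}\big)=0,\qquad N\Pi\equiv-i\Omega\psi-V\psi'. \tag{2}$$

The $p_j$ are real polynomials in $N'/N$, $r'/r$, $1/r$, $V$, $1/B$ and their derivatives. They inherit the smoothness and analyticity of the background. Further, $p_z=b_z$, and at infinity $p_j\to b_j$, with $b_0=0$. We use nothing else about them.

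For real $\Omega$, and allowing complex coefficients for later use,

$$\bar\psi L_\Omega\psi=-\bar N|\Pi|^2+(V-\bar V)\bar\psi'\Pi+\sum_jNp_j|\psi^{(j)}|^2-\mathcal B', \tag{3}$$

$$\mathcal B=V\bar\psi\Pi+\sum_{j=1}^z\sum_{n=0}^{j-1}(-1)^n\,\bar\psi^{(j-1-n)}\big(Np_j\psi^{(j)}\big)^{(n)}.$$

On the real $\rho$ axis, $J(\psi)=2\,{\rm Im}\,\mathcal B$ is therefore constant for solutions. This is the Klein–Gordon flux. We write $J(\psi_1,\psi_2)$ for the associated Hermitian form.

### 2.3 Modes near the universal horizon

We use two standard facts about linear differential equations.

- **Sectors** [13]. At an irregular singular point whose formal solutions have exponential parts linear in the variable, every closed sector of opening less than $\pi$ carries a basis of true solutions. These have the formal solutions as termwise differentiable asymptotic expansions.
- **Gaps** [14]. Suppose the matrix of a system on a half-line is holomorphic in a parameter and has a locally uniform limit. The solutions whose growth rate lies below a gap in the real parts of the limiting eigenvalues form a subspace of the corresponding dimension. This subspace is holomorphic in the parameter, since it is constructed by a contraction.

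Introduce

$$\xi=\frac{z-1}{a}\left(\frac{V_0}{\sqrt{b_z}\,y}\right)^{1/(z-1)},$$

which tends to infinity at the horizon. Equation (2) becomes

$$\partial_\xi^{2z}\psi+\frac{z^2}{\xi}\partial_\xi^{2z-1}\psi+(-1)^z\left[\Big(1+\frac{2\gamma_0}{\xi}\Big)\partial_\xi^2\psi+\frac{z-2i(z-1)\Omega/\kappa}{\xi}\,\partial_\xi\psi\right]+\dots=0. \tag{4}$$

Here $\gamma_0$ is a real constant, zero for $z>2$. The omitted terms have order below $2z$, with coefficients that are analytic in $1/\xi$ and of size $O\big((1+|\Omega|^2)/\xi^2\big)$.

There are $2z-2$ *hard* formal solutions,

$$\psi\sim e^{i\varsigma\xi}\,\xi^{-z/2-i\Omega/\kappa+i\varsigma\gamma_0},\qquad \varsigma^{2z-2}=1. \tag{5}$$

On the real axis $z-2$ of them grow exponentially and $z-2$ decay. The other two oscillate. We call these $\psi_-$ (for $\varsigma=1$) and $\psi_+$ (for $\varsigma=-1$). A normalization constant independent of $\Omega$ gives $J(\psi_\pm)=\pm1$ for real $\Omega$.

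There are also two *soft* formal solutions,

$$\psi=y^{-i\Omega/\kappa}\big(\psi_0+O(y)\big),\qquad \Pi=y^{-i\Omega/\kappa}\big(\Pi_0+O(y)\big), \tag{6}$$

with $\psi_0$ and $\Pi_0$ free. Indeed, at order $y^n$ the two equations in (2) give $n\kappa\psi_n$ and $n\kappa\Pi_n$ in terms of earlier coefficients.

Let $\mathcal H_0$ be the span of the soft and the decaying solutions, of dimension $z$. Let $\mathcal H_\pm$ be the span of $\mathcal H_0$ and $\psi_\pm$. By (5) and the sector theorem, $\mathcal H_\mp$ consists of the solutions with at most power growth along any ray with $0<\pm\arg\xi<\pi/(z-1)$. By the gap theorem, $\mathcal H_\pm$ and their intersection $\mathcal H_0$ are holomorphic in $\Omega$.

For real $\Omega$, a solution in $\mathcal H_++\mathcal H_-$ with hard amplitudes $h_\pm$ has

$$J=|h_+|^2-|h_-|^2+2V_0\,{\rm Im}(\bar\psi_0\Pi_0). \tag{7}$$

There are no cross terms, because each is constant and has an oscillating or decaying expansion.

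### 2.4 Modes near infinity

At infinity the wavenumbers solve $P(k^2)=\Omega^2$. For every real $\Omega$, including zero, exactly two roots are real (counting multiplicity) and $z-1$ lie in the upper half-plane. The exponentially decaying solutions form a space $\mathcal E$ of dimension $z-1$. By the gap theorem it is analytic in $\Omega$ along the whole real axis.

For large real $\Omega$ all the roots are simple, and the sector theorem applies in the variable $r$. The two real roots give waves $r^{\gamma}e^{ikr}$, where $\gamma$ is imaginary because $J$ is constant. The bounded solutions thus form a space of dimension $z+1$. Let $\mathcal O$ be the span of $\mathcal E$ and the outgoing wave. It has dimension $z$, and $\Omega J\ge0$ on it.

For ${\rm Im}\,\Omega>0$ there are no real roots, and we let $\mathcal O$ be the $z$-dimensional space of decaying solutions. Near the real $\Omega$ axis, both definitions select the solutions that decay along $\arg r=\epsilon\,{\rm sgn}({\rm Re}\,\Omega)$, for small $\epsilon>0$. Hence $\mathcal O$ is holomorphic on a neighbourhood of

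$$\mathcal U=\{|\Omega|\ge\Omega_0,\ {\rm Im}\,\Omega\ge0\}$$

for large $\Omega_0$. We shall increase $\Omega_0$ when needed.

### 2.5 Which vacuum?

The waves $\psi_\pm$ move away from the universal horizon, while the soft waves fall through it. For $\Omega>0$ there are therefore three incoming channels: $\psi_+$, the negative-norm wave $\psi_-$, and the wave arriving from infinity.

We take the state in which all three are empty, and call it the *regular vacuum*. It is the adiabatic vacuum of the æther frame at high momentum, and it is the state found after collapse in [7].

The outgoing annihilation operator at infinity is $\alpha\,\hat a_++\beta\,\hat a_-^\dagger+\tilde\alpha\,\hat a_\infty$. Each partial wave therefore emits $n_\Omega\,d\Omega/2\pi$ quanta per unit time, where

$$n_\Omega=|\beta|^2=J(\psi^{\rm in}),\qquad \psi^{\rm in}\in\mathcal O,\qquad \psi^{\rm in}-\psi_-\in\mathcal H_0. \tag{8}$$

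We show next that these conditions determine $\psi^{\rm in}$ throughout $\mathcal U$.

## 3. Estimates at high frequency

From now on $\Omega\in\mathcal U$ and $\sigma={\rm Im}\,\Omega$. Constants $C$ may depend on the background, on $P$ and on $l$, but not on $\Omega$.

### 3.1 Local estimates

On a unit interval, interpolation gives $\|\psi^{(j)}\|\le\delta\|\psi^{(z)}\|+C_\delta\|\psi\|$ in $L^2$, for $j<z$ and any $\delta>0$. The definition of $\Pi$ gives $|\Omega|\,\|\psi\|\le C(\|\Pi\|+\|\psi'\|)$. Combining these and summing over intervals,

$$\int W\sum_{j<z}|\psi^{(j)}|^2\le o(1)\int W\left(|\Pi|^2+|\psi^{(z)}|^2\right)\qquad(|\Omega|\to\infty) \tag{9}$$

for any fixed positive weight $W$ with $W'/W$ bounded.

Two further facts hold for solutions of (2) on a fixed compact set, real or complex.

- By the equation and interpolation, the $L^2$ norm on an interval controls the Cauchy data up to a power of $|\Omega|$.
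- The vector $Y=(|\Omega|^{-j/z}\psi^{(j)})_{j<2z}$ obeys $|Y'|\le C|\Omega|^{1/z}|Y|$. Transporting Cauchy data over a bounded path therefore costs at most a factor $\exp(C|\Omega|^{1/z})$.

### 3.2 A redshift estimate

We adapt the redshift multiplier of Dafermos and Rodnianski [15] to the æther. Choose a function $f$ with $f=-V$ near the horizon, $f=-e^{-a\rho}$ near infinity, and $(fN^{-1/z})'>0$ everywhere. This is possible because $-VN^{-1/z}$ rises from $-\infty$, while $-e^{-a\rho}N^{-1/z}$ rises to zero. Then

$$w\equiv zf'-fN'/N>0 .$$

The function $w$ tends to $\kappa$ at the horizon, and $f$ and each of its derivatives are $O(w)$.

Fix $\rho_0$. Suppose $L_\Omega\psi=F$, with $F$ compactly supported in $\rho\le\rho_0$, and suppose $\psi$ lies in $\mathcal H_0$ near the horizon. Near infinity let $\psi$ decay if $\sigma>0$, and let it be bounded with $\Omega J_\infty\ge0$ if $\sigma=0$. We claim that

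$$\int Nw\Big(|\Pi|^2+\sum_{j\le z}|\psi^{(j)}|^2\Big)d\rho+\Omega J_\infty\le C\int N|F|^2d\rho, \tag{10}$$

where $J_\infty$ is the flux at infinity, taken to be zero if $\sigma>0$.

To prove this, multiply the equation by the conjugate of

$$M\psi=-i\Omega\psi+f\psi'+\tfrac12(1-z)f'\psi,$$

take twice the real part, and integrate by parts. The first term of $M\psi$ gives the conservation of Killing energy. The second contributes the leading bulk terms

$$N\big(f'-fN'/N\big)|\Pi|^2+Nb_z\big((2z-1)f'-fN'/N\big)|\psi^{(z)}|^2,$$

and the third contributes $(z-1)f'N\big(|\Pi|^2-b_z|\psi^{(z)}|^2\big)$. Both coefficients add up to $w$, so

$$2\sigma E+\int Nw\left(|\Pi|^2+b_z|\psi^{(z)}|^2\right)+\mathcal R+\Omega J_\infty=2\,{\rm Re}\int\overline{M\psi}\,F. \tag{11}$$

The first term is absent if $\sigma=0$, and otherwise

$$E=\int\Big[N|\Pi|^2+\sum_jNp_j|\psi^{(j)}|^2+2(V+f)\,{\rm Re}(\bar\Pi\psi')+(1-z)f'\,{\rm Re}(\bar\Pi\psi)\Big].$$

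The remainder $\mathcal R$ is the integral of

$$2(Vf'-fV')\,{\rm Re}(\bar\Pi\psi')+(1-z)Vf''\,{\rm Re}(\bar\Pi\psi)$$

and of terms $O(Nw)\,|\psi^{(i)}||\psi^{(j)}|$ with $i<z$ and $j\le z$.

There is no boundary term at the horizon. By (6), $\psi$, $\Pi$ and their derivatives are bounded there. The two terms without an explicit factor $N$ or $f'$ combine into $-2V\,{\rm Re}\big[\overline{(-i\Omega\psi+f\psi')}\,\Pi\big]=-2VN|\Pi|^2$, and $f'=O(N)$. At infinity $f$ vanishes, leaving only the Killing energy flux $\Omega J_\infty$.

Now $V+f$ and $f'$ are $O(N)$, while $Vf'-fV'$ and $f''$ are $O(Nw)$. By (9), for large $|\Omega|$ we have $E\ge0$, and $|\mathcal R|$ is at most half of the second term in (11). Finally, $|M\psi|\le CN(|\Pi|+|\psi'|+|\psi|)$ on $\rho\le\rho_0$, where $w$ is bounded below. The Cauchy–Schwarz inequality and (9) give (10).

Taking $F=0$ shows that $\mathcal H_0\cap\mathcal O=\{0\}$. Both spaces have dimension $z$, so they are complementary. Hence $\psi^{\rm in}$ is the projection of $\psi_-$ onto $\mathcal O$ along $\mathcal H_0$.

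## 4. Hawking radiation with a universal horizon

### 4.1 Going around the horizon: an upper bound

Let $\Omega>0$. As in the argument of Damour and Ruffini [16], the Boltzmann factor will come from half a turn around the horizon. Here the turn is only a change of contour in (2), and involves no assumption about the interior state.

Consider the half-line

$$\rho=x-i\theta,\qquad x\le\rho_0,\qquad \theta=\frac\pi a-\frac1\Omega,$$

with $\rho_0$ fixed and sufficiently negative. On it $0<\arg\xi<\pi/(z-1)$. So every solution in $\mathcal H_-$ has the soft asymptotics (6) along it, with the same $\psi_0$ and $\Pi_0$ as on the real axis. Since $\dim\mathcal H_-=z+1$, we can choose a nonzero $\psi\in\mathcal H_-$ with $\psi^{(j)}(\rho_0-i\theta)=0$ for all $j<z$.

Integrate (3) along the half-line. The boundary term vanishes at $x=\rho_0$, and at the other end it is $V_0\bar\psi_0\Pi_0\,e^{-2\theta\Omega/V_0}$. The imaginary part reads

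$$\int(-{\rm Im}\,N)\left(|\Pi|^2+b_z|\psi^{(z)}|^2\right)dx+\mathcal R_1=V_0\,{\rm Im}(\bar\psi_0\Pi_0)\,e^{-2\theta\Omega/V_0}, \tag{12}$$

where $\mathcal R_1$ collects the terms containing ${\rm Im}\,V$ and ${\rm Im}(Np_j)$ with $j<z$.

All coefficients are real power series in $y=|y|e^{-ia\theta}$, and $|{\rm Im}\,y^n|\le n|y|^n\sin a\theta$. Therefore, uniformly in $\theta$,

$$-{\rm Im}\,N\ge\tfrac12|y|\sin a\theta,\qquad |{\rm Im}\,V|+|{\rm Im}(Np_j)|\le C|y|\sin a\theta .$$

By (9), $\mathcal R_1$ is absorbed for large $\Omega$. The left side of (12) is then positive, and we may normalize $2V_0\,{\rm Im}(\bar\psi_0\Pi_0)=1$. Since $1/\sin a\theta=O(\Omega)$,

$$\int|y|\sum_{j\le z}|\psi^{(j)}|^2dx\le C\,\Omega\,e^{-2\pi\Omega/\kappa}.$$

The local estimates carry this back to the real interval $I=[\rho_0-1,\rho_0]$:

$$\sup_I\sum_{j<2z}|\psi^{(j)}|\le\exp\left(-\frac{\pi\Omega}{\kappa}+C\Omega^{1/z}\right).$$

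In particular $J(\psi)\to0$, so (7) gives $|h_-|\to1$.

Let $\zeta$ be a smooth cutoff, equal to one on the left of $I$ and zero on its right. Then $\psi^{\rm in}-\zeta\psi/h_-$ satisfies the hypotheses of (10), with source $F=-[L_\Omega,\zeta]\psi/h_-$ and $J_\infty=n_\Omega$. We conclude that

$$n_\Omega\le\exp\left(-\frac{2\pi\Omega}{\kappa}+C\Omega^{1/z}\right). \tag{13}$$

### 4.2 Could the flux vanish?

The bound (13) would also hold if nothing were emitted. Suppose, then, that $n_\Omega=0$ for all large $\Omega$, so that $\psi^{\rm in}\in\mathcal E\cap\mathcal H_-$.

The dimensions of $\mathcal E$ and $\mathcal H_-$ add up to $2z$. A nonzero intersection is therefore the vanishing of a determinant, which in local bases is analytic along the whole real $\Omega$ axis. So the intersection is nonzero at large negative frequency too. Complex conjugation gives a nonzero $\psi_1\in\mathcal E\cap\mathcal H_+$ at large positive $\Omega$. Its amplitude $h_+$ is nonzero, because $\mathcal H_0\cap\mathcal O=\{0\}$.

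Both $\psi^{\rm in}$ and $\psi_1$ have $J=0$. By (7) their soft parts carry fluxes $1$ and $-|h_+|^2$, and so span the space of soft data.

Now take a nonzero $\psi_2\in\mathcal H_0$ that is bounded at infinity. It exists because $z+(z+1)>2z$. Evaluating at infinity gives $J(\psi_2,\psi^{\rm in})=J(\psi_2,\psi_1)=0$. Evaluating at the horizon then shows that the soft data of $\psi_2$ vanish, since the soft part of (7) is nondegenerate. Hence $J(\psi_2)=0$, and (10) forces $\psi_2=0$.

This is a contradiction. So $n_\Omega$ does not vanish identically at large $\Omega$.

### 4.3 Complex frequencies: a lower bound

The emission amplitude continues to the upper half-plane. We show that its growth there limits how fast it can decay on the real axis.

**The incoming mode.** Written as a first-order system, (4) has the form treated in the Appendix, with $\lambda=C|\Omega|$. We take $\psi_-$ to be the solution constructed there, which is holomorphic in $\Omega$. Then $\psi^{\rm in}$ is holomorphic on a neighbourhood of $\mathcal U$. For real $\xi\ge K\lambda$, equations (5) and (A.2) give

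$$\sum_{j<2z}|\partial_\xi^j\psi_-|\le C\,\xi^{\sigma/\kappa}\exp\big(C|\Omega|^2/\xi\big).$$

Apply (10) to $\psi^{\rm in}-\zeta\psi_-$, where $\zeta$ now switches off over a unit interval in $\rho$ close to the horizon. In general we place this interval where $\xi$ is comparable to $K\lambda$. For real $\Omega$ we place it where $\xi$ is comparable to $K\lambda^2$. Passing between $\xi$ and $\rho$ costs only powers of $|\Omega|$. At any fixed point, the Cauchy data of $\psi^{\rm in}$ are thus bounded by

$$|\Omega|^{\sigma/\kappa}e^{C|\Omega|}\quad\text{in }\mathcal U,\qquad\qquad |\Omega|^{C}\quad\text{for real }\Omega. \tag{14}$$

**The outgoing mode.** Let $k(\Omega)\simeq(\Omega/\sqrt{b_z})^{1/z}$ be the root of $P(k^2)=\Omega^2$ that is positive for $\Omega>0$, continued through $\mathcal U$. Consider the transposed equation $L_{-\Omega}\eta=0$ in the variable $\xi=-kr$.

The matrix of the corresponding first-order system is analytic in $1/r=-k/\xi$, and is bounded uniformly in $\Omega$. At $r=\infty$ it has the eigenvalue $i$, and its eigenvalues tend to $ie^{i\pi n/z}$ as $|\Omega|\to\infty$. So the Appendix applies with $\lambda=C|k|$. It gives a solution

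$$\eta\simeq r^{\gamma}e^{-ikr},\qquad\gamma=O(k),$$

which is holomorphic in $\Omega$.

For a large fixed $r_1$, (A.2) bounds the Cauchy data of $\eta$ at $r=r_1e^{-i\arg k}$ by $\exp(C|\Omega|^{1/z})$. Transport along an arc gives a bound of the same form at $r=r_1$. For $\Omega>0$, $\bar\eta$ is the outgoing wave, with flux $v=\partial_kP(k^2)$.

**The amplitude.** Let $\mathcal A(\Omega)$ be the bilinear Wronskian of $\eta$ and $\psi^{\rm in}$, normalized to equal $J(\bar\eta,\psi^{\rm in})$ for real $\Omega$. It is independent of $\rho$, and holomorphic on a neighbourhood of $\mathcal U$. Evaluating it at infinity gives

$$|\mathcal A(\Omega)|^2=v\,n_\Omega\qquad(\Omega>0),$$

so $\mathcal A\not\equiv0$ by Section 4.2. Evaluating it at $r_1$ and using (14) gives

$$\log|\mathcal A|\le\frac{\sigma}{\kappa}\log|\Omega|+C|\Omega|\quad\text{in }\mathcal U,\qquad \log|\mathcal A(-\Omega)|\le C\Omega^{1/z}\quad(\Omega>0). \tag{15}$$

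We now use Carleman's formula [17]. For a function holomorphic on $\mathcal U$ and not identically zero, it equates a non-negative sum over zeros to the right side of

$$0\le\frac1{\pi R}\int_0^\pi\log|\mathcal A(Re^{i\vartheta})|\sin\vartheta\,d\vartheta+\frac1{2\pi}\int_{\Omega_0}^R\Big(\frac1{\Omega^2}-\frac1{R^2}\Big)\log|\mathcal A(\Omega)\mathcal A(-\Omega)|\,d\Omega+O(1)$$

as $R\to\infty$. By (15), the first term is at most $(\log R)/2\kappa+O(1)$.

For the second term, write

$$\log n_\Omega=-\frac{2\pi\Omega}{\kappa}+C\Omega^{1/z}-\delta(\Omega),$$

where $\delta\ge0$ by (13). Since $\Omega^{1/z-2}$ is integrable at infinity, the second term is at most

$$-\frac{\log R}{2\kappa}-\frac1{4\pi}\int_{\Omega_0}^R\Big(\frac1{\Omega^2}-\frac1{R^2}\Big)\delta\,d\Omega+O(1).$$

The logarithms cancel. Monotone convergence then gives $\int^\infty\delta\,\Omega^{-2}d\Omega<\infty$, which is the second statement in (1).

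### 4.4 Summary

**For every background of Section 2.1, every dispersion relation of Section 2.2 and every partial wave, the regular vacuum obeys (1) with $T=\kappa/2\pi$.** Moreover, the emission rate of quanta with energy above $\Omega_*$ satisfies

$$\lim_{\Omega_*\to\infty}\frac1{\Omega_*}\log\int_{\Omega_*}^\infty n_\Omega\,\frac{d\Omega}{2\pi}=-\frac{2\pi}{\kappa}. \tag{16}$$

The upper bound in (16) follows from (13). For the lower bound, (1) shows that the mean of $|\log n_\Omega+\Omega/T|$ over $[\Omega_*,(1+\epsilon)\Omega_*]$ is $o(\Omega_*)$. Apply Jensen's inequality on this interval, and then let $\epsilon\to0$.

For the two exact solutions,

$$T_{c_{123}=0}=\frac1{2\pi r_{\rm UH}}\sqrt{\frac{2-c_{14}}{2(1-c_{13})}},\qquad T_{c_{14}=0}=\frac1{2\pi r_{\rm UH}}\sqrt{\frac{2}{3(1-c_{13})}}.$$

These are twice the temperatures tentatively proposed in [5].

## 5. From the Killing to the universal horizon: an exact spectrum

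How does this tail join the low-frequency radiation found in [7]? We can answer exactly in a $(1+1)$-dimensional model. Hypergeometric models have been used in this way for analogue flows without a universal horizon [18].

### 5.1 The model

Let

$$N^{-2}=1+e^{-2a\rho},\qquad V=\text{constant},\qquad 0<V<c\equiv\sqrt{b_1}.$$

There is a universal horizon with $\kappa=aV$. Low-energy waves see a Killing horizon at $cN=V$, with surface gravity

$$\kappa_{\rm KH}=cN'=\kappa\,(1-V^2/c^2).$$

For the spatial operator in (2) we take $N^{1/2}\big[P(-\partial_\rho^2)-\tfrac14\kappa^2(1-N^2)\big]N^{1/2}$. The potential is chosen to make the equation solvable. This is a toy background, and its æther is not at rest at infinity. The calculation does not use Section 4.

Put $\varphi=N^{1/2}\psi$, $\hat k=-i\partial_\rho$ and $\hat D=\Omega+V\hat k$. Direct differentiation gives

$$N^{-1/2}\hat DN^{-1}\hat DN^{-1/2}=\hat DN^{-2}\hat D-\tfrac34\kappa^2e^{-2a\rho}-\tfrac14\kappa^2(1-N^2).$$

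The wave equation therefore becomes

$$Q(\hat k)\varphi=e^{-2a\rho}\big(\hat D+\tfrac i2\kappa\big)\big(\hat D+\tfrac{3i}2\kappa\big)\varphi,\qquad Q(k)=P(k^2)-(\Omega+Vk)^2. \tag{17}$$

For $\Omega>0$, $Q$ has two real roots $k_-<0<k_+$, and its other roots form conjugate pairs. Write $q=k/2a$ and $\nu=\Omega/2\kappa$. Let $\uparrow$ denote $q_+$ together with the roots in the upper half-plane, and $\downarrow$ the remaining roots.

### 5.2 The Bogoliubov coefficients

In Fourier space, (17) is a recursion in $q\to q+i$. By $\Gamma(x+1)=x\Gamma(x)$, it is solved by

$$\tilde\varphi_\pm=e^{\pm\pi q}\left(\frac{4\kappa^2}{b_z(2a)^{2z}}\right)^{-iq}\Gamma\big(\tfrac14-i(q+\nu)\big)\,\Gamma\big(\tfrac34-i(q+\nu)\big)\,\frac{\prod_{\uparrow}\Gamma\big(i(q-q_j)\big)}{\prod_{\downarrow}\Gamma\big(1-i(q-q_j)\big)}.$$

Set $\varphi_\pm=\int e^{ik\rho}\tilde\varphi_\pm\,dk$, along the real axis and passing below $k_+$. The shift of contour needed to verify (17) meets no pole of $Q\tilde\varphi_\pm$.

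For real $k$ the conjugate roots cancel in the modulus, and the reflection and duplication formulae give

$$Q\,|\tilde\varphi_\pm|^2=\mathcal C\,e^{\pm2\pi q}\,\frac{\sinh\pi(q-q_-)}{\sinh\pi(q-q_+)\,\cosh2\pi(q+\nu)},\qquad \mathcal C=2\pi^2b_z(2a)^{2z}. \tag{18}$$

The integrals converge absolutely, so $\varphi_\pm$ contain no growing modes.

As $\rho\to+\infty$, the poles in $\uparrow$ give decaying waves and one outgoing wave. The latter has flux

$$4\pi^2\,\partial_kQ(k_+)\,\big|{\rm Res}_{k_+}\tilde\varphi_\pm\big|^2=8\pi a\,\mathcal C\,e^{\pm2\pi q_+}\frac{\sinh\pi(q_+-q_-)}{\cosh2\pi(q_++\nu)}.$$

As $\rho\to-\infty$, the poles in the lower half-plane give soft waves. By Stirling's formula there are stationary points at $b_zk^{2z-2}\simeq V^2e^{-2a\rho}$. Equation (18) shows that only the one with $\pm k>0$ contributes, so $\varphi_\pm$ contains only the hard wave $\psi_\pm$.

Stationary phase gives $|\varphi_\pm|^2\simeq2\pi a|k||\tilde\varphi_\pm|^2/(z-1)$ for this wave, and its flux per unit $|\varphi|^2$ has magnitude $(2z-2)b_z|k|^{2z-1}$. The incoming flux therefore has magnitude

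$$4\pi a\lim_{k\to\pm\infty}Q|\tilde\varphi_\pm|^2=8\pi a\,\mathcal C\,e^{\pm\pi(q_+-q_--2\nu)}.$$

The ratios of outgoing to incoming flux are $|\alpha|^2$ and $|\beta|^2$. Hence

$$n_\Omega=\frac{e^{\pi(k_+-k_-)/a}-1}{e^{2\pi(\Omega+Vk_+)/\kappa}+1}. \tag{19}$$

This is a Planck spectrum with greybody factor $|\alpha|^2-|\beta|^2$ and a running temperature:

$$n_\Omega=\frac{|\alpha|^2-|\beta|^2}{e^{\Omega/T(\Omega)}-1},\qquad\frac1{T(\Omega)}=\frac{2\pi}{\kappa}\left[1+\frac{V(k_++k_-)}{2\Omega}\right]. \tag{20}$$

### 5.3 The two limits

Well below the dispersion scale, $k_\pm\simeq\pm\Omega/(c\mp V)$, and (20) gives $T(\Omega)\to\kappa_{\rm KH}/2\pi$.

Well above it, $k_++k_-=O(\Omega^{2/z-1})$, and $T(\Omega)\to\kappa/2\pi$. For $z\ge3$, even the prefactor is universal in this model, since $n_\Omega\,e^{2\pi\Omega/\kappa}\to1$.

## 6. Discussion

The two temperatures in the literature do not require two states. In the regular vacuum, the Killing horizon governs the low-frequency radiation of a large black hole [7], and the universal horizon governs the ultraviolet tail. The hard modes do leave the universal horizon empty, as Michel and Parentani found, and the pairs are created by scattering outside it. At high frequency, (16) shows that the rate is nonetheless fixed by data on that horizon. In a bounded flow without a universal horizon, by contrast, the spectrum ends at a finite frequency [19].

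Why does $z$ drop out? Along a hard ray, $d\rho/d\tau\simeq(z-1)V_0$. In advanced time $v\simeq\tau+\rho/V_0$, the ray therefore peels off at the rate $(z-1)\kappa/z$, as in [5]. Its momentum, however, behaves as $y^{-1/(z-1)}\propto e^{-\kappa\tau}$. For a relativistic field at a Killing horizon, peeling and redshift have the same rate. Here they differ, and the temperature agrees with the redshift rate in æther time.

The result has limits.

- The state is an input. It has been derived from collapse only in the model of [7].
- The general statement is asymptotic in $\Omega$ at fixed $l$. We have not summed over partial waves or included back-reaction.
- The proof uses analyticity at the universal horizon and at infinity, and does not cover rotation.
- We have not established the generalized second law. Equation (20) shows that species with different low-energy speeds still differ in temperature at low frequency, which is the ingredient used in [20].

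Within these limits, every such scalar field assigns the black hole the same ultraviolet temperature, and that temperature belongs to the universal horizon.

## Appendix. The recessive solution at a singular point of rank one

Consider a holomorphic system

$$\frac{dY}{d\xi}=\Big(A_0+\frac{A_1}{\xi}+A_2(\xi)\Big)Y,\qquad\|A_1\|\le\lambda,\qquad\|A_2\|\le\frac{\lambda^2}{|\xi|^2}, \tag{A.1}$$

on ${\rm Im}\,\xi\ge0$, $|\xi|\ge K\lambda$, with $\lambda\ge1$. Suppose $i$ is a simple eigenvalue of $A_0$, with eigenvector $e$, and that the other eigenvalues have imaginary part less than one. Let $\gamma$ be the diagonal entry of $A_1$ along $e$ in the spectral splitting of $A_0$.

We show that for large $K$ there is a solution with

$$\big|\xi^{-\gamma}e^{-i\xi}\,Y-e\big|\le\exp\big(C\lambda^2/|\xi|\big)-1 \tag{A.2}$$

throughout this region. The constants $K$ and $C$ depend only on $A_0$, locally uniformly.

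Choose a basis in which $A_0={\rm diag}(i,A_\perp)$ and ${\rm Im}\langle Z,A_\perp Z\rangle\le(1-2\epsilon)|Z|^2$ for some $\epsilon>0$. Write $Y=\xi^\gamma e^{i\xi}(Z_1,Z_\perp)$. Then

$$\frac{dZ_1}{d\xi}=O\Big(\frac{\lambda^2}{\xi^2}\Big)Z_1+O\Big(\frac\lambda\xi\Big)Z_\perp,\qquad \frac{dZ_\perp}{d\xi}=\Big(A_\perp-i+O\Big(\frac\lambda\xi\Big)\Big)Z_\perp+O\Big(\frac\lambda\xi\Big)Z_1 .$$

Integrate down the vertical half-line from $\xi+i\infty$, starting from $(Z_1,Z_\perp)=(1,0)$. On this line $|\xi+it|^2\ge|\xi|^2+t^2$. For large $K$, the homogeneous evolution of $Z_\perp$ contracts at rate $\epsilon$. Hence

$$|Z_\perp(\xi)|\le\frac{C\lambda}{|\xi|}\,\sup_{t\ge0}|Z_1(\xi+it)|.$$

Substituting into the first equation gives a Volterra equation for $Z_1$. Its kernel is bounded by $C\lambda^2/|\xi+it|^2$, whose integral is at most $C\lambda^2/|\xi|$. The $n$th term of the iteration is therefore at most $(C\lambda^2/|\xi|)^n/n!$. Summing proves (A.2).

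The convergence is locally uniform, so $Y$ is holomorphic in any parameter on which (A.1) depends holomorphically. Up to scale, it is the only solution that decays this fast as $\xi\to i\infty$. For equation (4) it thus coincides with the solution having expansion (5), with $\varsigma=1$, on the sector $0\le\arg\xi\le\pi/2$.
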